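# Coherence time of the double-dot exchange-only qubit at every working point: a second-order magnetic sweet spot and its optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coherence time of the always-on double-dot exchange-only qubit (DEOQ) under quasistatic magnetic and charge noises is determined analytically, with leakage included. A single formula gives $T_2^*$ up to universal constants, for all exchange couplings and all strengths of the two noises. It singles out the ratio $j_1:j_2:j'=0:2:1$, at which repulsion from the leakage level cancels the quadratic shift caused by the inter-dot field. For inter-dot magnetic noise $\sigma_E$ and relative charge noise $\varepsilon$, the best coherence time is of order $\varepsilon^{-2/3}/\sigma_E$. An ordinary sweet spot gives $\varepsilon^{-1/2}/\sigma_E$, and the working point studied so far gives $1/\sigma_E$. We prove that the exponent $2/3$ is optimal, find the sharp prefactor for small tolerated error, and give an explicit bound at finite noise. An intra-dot magnetic noise $\sigma_D\le\sigma_E$ changes the optimal rate to $\sigma_D+\varepsilon^{2/3}\sigma_E$, again up to constants.

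**Keywords:** Quantum dots · Exchange-only qubit · Noise · Leakage · Sweet spots · Coherence time

## 1 Introduction

Three electron spins suffice to encode a qubit that is controlled by exchange alone [1]. In the DEOQ, also called hybrid qubit, they occupy two quantum dots, which simplifies the device and allows fast electrical operation [2,3]. The encoding is immune to uniform magnetic fields. It remains exposed to differences between local fields, such as Overhauser fields, and to charge noise on the exchange couplings.

Ferraro, Fanciulli and De Michielis [4] studied both noises in the always-on configuration, using the disorder average of Ref. [5]. They integrated a two-level return probability numerically, at one ratio of the three couplings, and fitted its envelope to obtain $T_2^*$. Their later work [6] varied the overall exchange scale at the same ratio and left open the search for sweet spots over all couplings.

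Hyperfine dephasing and leakage of three-spin qubits are treated in Refs. [7–9], and Ref. [8] finds dephasing times comparable to that of a single spin. Known static protections include charge sweet spots [10] and the leakage-protected idle point of a triangular qubit [11]. Singlet-triplet and singlet-only encodings remove the linear hyperfine shift [12–14]. They leave a quadratic shift of order $\sigma_E^2/J$, where $J$ is the exchange scale, and the resulting type of decay is well understood [15,16]. Balancing this shift against charge noise $\varepsilon J$ gives $T_2^*\sim\varepsilon^{-1/2}/\sigma_E$.

The present work solves the optimization left open in Ref. [6]. The main result is a two-sided estimate of $T_2^*$ that is uniform in all parameters, including degenerate levels and noise larger than the exchange. It shows that the DEOQ can go beyond the $\varepsilon^{-1/2}$ law for inter-dot noise, through a cancellation that the two-level model cannot exhibit. To our knowledge, the estimate, the cancellation and the optimal exponent are new.

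Section 2 introduces the three-level model and expands the qubit frequency. Section 3 establishes the coherence time, optimizes it and compares working points. Section 4 contains the conclusions.

## 2 Double-dot exchange-only qubit model with leakage

This Section adds the local fields to the Hamiltonian of Ref. [4] and keeps the state to which they couple the qubit. Electrons 1 and 2 share the left dot. With $\hbar=1$,

$$
H=\frac{E^z}{2}\sum_{k=1}^3\sigma_k^z+\frac{j'}4\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2+\frac{j_1}4\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_3+\frac{j_2}4\boldsymbol\sigma_2\!\cdot\!\boldsymbol\sigma_3+\frac{\delta}2\sigma_3^z+\frac{\gamma}2(\sigma_1^z-\sigma_2^z). \tag{1}
$$

Here $\delta$ is the difference between the Zeeman splittings of the two dots. Refs. [4,6] specify its distribution without displaying the corresponding operator, so all comparisons below refer to Eq. (1). The term $\gamma$ allows the two electrons of the left dot to feel different fields. Setting $\gamma=0$ gives one field per dot, as in Refs. [4,6,10].

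Let $|e_k\rangle$ be the state in which only spin $k$ points up, and let $|s_{kl}\rangle=(|e_k\rangle-|e_l\rangle)/\sqrt2$. The sector $S_z=-1/2$ is invariant. In it, up to a multiple of the identity,

$$
H=-j'|s_{12}\rangle\langle s_{12}|-j_1|s_{13}\rangle\langle s_{13}|-j_2|s_{23}\rangle\langle s_{23}|+\delta|e_3\rangle\langle e_3|+\gamma\big(|e_1\rangle\langle e_1|-|e_2\rangle\langle e_2|\big). \tag{2}
$$

The logical states and the leakage state are

$$
|0\rangle=|s_{12}\rangle,\qquad |1\rangle=\frac{|e_1\rangle+|e_2\rangle-2|e_3\rangle}{\sqrt6},\qquad |Q\rangle=\frac{|e_1\rangle+|e_2\rangle+|e_3\rangle}{\sqrt3}.
$$

We write $\Pi=1-|Q\rangle\langle Q|$ for the projector on the qubit.

A *working point* is a triple of nonnegative nominal couplings $(j_{01},j_{02},j')$. Let $L$ be the noiseless Hamiltonian (2) at this point, and put

$$
j_0=\frac{j_{01}+j_{02}}2,\quad J=j'+2j_0,\quad x=j'-j_0,\quad y=\frac{\sqrt3}2(j_{02}-j_{01}),\quad \Delta=\sqrt{x^2+y^2}.
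$$

Set $(u,v)=(x,y)/\Delta$, with an arbitrary unit vector if $\Delta=0$. Then $L|Q\rangle=0$, and in the logical basis

$$
L=-\frac J2+\frac12\begin{pmatrix}-x&y\\y&x\end{pmatrix}. \tag{3}
$$

The qubit eigenstates $|a\rangle,|b\rangle$ have energies $-\alpha,-\beta$, where $\alpha=(J-\Delta)/2$ and $\beta=(J+\Delta)/2$. Direct expansion gives

$$
\alpha\beta=\tfrac34(j'j_{01}+j'j_{02}+j_{01}j_{02}),\qquad 2\alpha\beta-\Delta^2=\tfrac92j_{01}j_{02}+x(3j_0-x). \tag{4}
$$

Since $|y|\le\sqrt3j_0=(J-x)/\sqrt3$, we also have $\Delta\big(\sqrt{3(1-u^2)}+u\big)\le J$. Therefore

$$
|u|\le\tfrac14\quad\Longrightarrow\quad \Delta\le0.71J,\qquad \alpha\ge J/7,\qquad \alpha\ge\Delta/5. \tag{5}
$$

### 2.1 Analytical expansion of the qubit frequency

Suppose that $\Delta>0$ and $|u|\le1/4$, and consider $L+\delta|e_3\rangle\langle e_3|$. The weights $w_k=|\langle k|e_3\rangle|^2$ are $w_Q=1/3$ and $w_{a,b}=(1\pm u)/3$. If $E_k$ are the eigenvalues of $L$, the perturbed ones solve $1=\delta\sum_kw_k/(\lambda-E_k)$. Iterating this equation gives

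$$
\lambda_k=E_k+w_k\big[\delta+S_1\delta^2+(S_1^2-w_kS_2)\delta^3\big]+O(\delta^4/\Delta^3),\qquad S_p=\sum_{l\ne k}\frac{w_l}{(E_k-E_l)^p}.
$$

By Eq. (5) all level spacings are at least $\Delta/5$. The eigenvalues are thus analytic for $|\delta|<\Delta/10$, and Cauchy's estimate makes the remainder uniform for $|\delta|\le\Delta/20$. Using Eq. (4),

$$
\lambda_a-\lambda_b=\Delta+c_1\delta+c_2\delta^2+c_3\delta^3+O(\delta^4/\Delta^3), \tag{6}
$$

where

$$
\begin{aligned}
c_1&=\frac{2u}3,\\
c_2&=\frac{2(1-u^2)}{9\Delta}-\frac{1+u}{9\alpha}+\frac{1-u}{9\beta}
=\frac{j_{01}j_{02}}{2\Delta\alpha\beta}-\frac{2u^2}9\Big(\frac1\Delta+\frac{\Delta}{\alpha\beta}\Big),\\
c_3&=-\frac{2J}{27\Delta\alpha\beta}+O\Big(\frac{|u|}{\Delta^2}\Big).
\end{aligned} \tag{7}
$$

The linear shift vanishes when $j_{01}+j_{02}=2j'$. A two-level model would then retain $c_2=2/(9\Delta)$, which is never zero. The terms containing $\alpha$ and $\beta$ are the repulsion from $|Q\rangle$, and they cancel it exactly when $j_{01}j_{02}=0$. Up to exchanging electrons 1 and 2, the only such points are

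$$
(j_{01},j_{02},j')=(0,2j_0,j_0),\qquad \lambda_a-\lambda_b=\sqrt3\,j_0-\frac{4\delta^3}{27\sqrt3\,j_0^2}+O(\delta^4/j_0^3). \tag{8}
$$

We call this the second-order sweet spot.

## 3 Noise analysis and coherence times

In this Section the coherence time is obtained at all working points and then optimized.

The noise is that of Ref. [4], supplemented by $\gamma$:

$$
j_i=j_{0i}+\sigma_j\xi_i\quad(i=1,2),\qquad \delta=\sqrt2\sigma_Eg,\qquad \gamma=\sqrt2\sigma_Dg'. \tag{9}
$$

The four random variables are independent. The variables $g,g'$ are standard normal, and $\xi_i$ is standard normal conditioned on $\xi_i\ge-r_i$, where $r_i=j_{0i}/\sigma_j$ ($r_i=\infty$ if $\sigma_j=0$). The coupling $j'$ does not fluctuate. Square brackets denote the disorder average.

We assume $\sigma_D\le\sigma_E$. This holds if the fields on electrons 1 and 2 have equal variances, nonnegative correlation, and are independent of the third. Three independent fields of equal variance give $\sigma_D=\sigma_E/\sqrt3$.

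Projected on the qubit, and up to a multiple of the identity, the noise adds to $(x,y)$ in Eq. (3) the vector

$$
n_x=\frac23\delta-\frac{\sigma_j}2(\xi_1+\xi_2),\qquad n_y=\frac2{\sqrt3}\gamma+\frac{\sqrt3}2\sigma_j(\xi_2-\xi_1). \tag{10}
$$

An envelope fit depends on the initial state and needs visible oscillations. To cover all working points we use the entanglement fidelity with the best deterministic qubit rotation $V$:

$$
F(t)=\max_{V\in U(2)}\frac14\Big[\big|\mathrm{Tr}(V^\dagger\Pi e^{-iHt}\Pi)\big|^2\Big],\qquad T_\eta=\inf\{t\ge0:F(t)\le1-\eta\}. \tag{11}
$$

Leakage counts as an error. For pure dephasing by a random frequency shift $Y$,

$$
F(t)=\frac{1+|W(t)|}2,\qquad W(t)=[e^{-iYt}]. \tag{12}
$$

In that case $|W|$ is the normalized envelope of the oscillating return probability, the quantity fitted in Ref. [4]. We accordingly define $T_2^*$ as $T_\eta$ with $\eta=(1-1/e)/2$.

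The notation $A\asymp B$ means that $A/B$ lies between two positive constants. In Theorem 1 and in Theorem 2(i,ii) they depend only on $\eta$.

**Theorem 1.** *Let $0<\eta<4/9$. At every working point, and for all noise strengths with $\sigma_D\le\sigma_E$ and $\sigma_j+\sigma_E>0$,*

$$
\frac1{T_\eta}\asymp\Gamma:=\sigma_j+\min\{\sigma_E,\Lambda\},\qquad
\Lambda=\sigma_D+|u|\sigma_E+\frac{j_{01}j_{02}}{J^2}\frac{\sigma_E^2}{\Delta}+\frac{\sigma_E^3}{\Delta^2}, \tag{13}
$$

*where $\Lambda=\infty$ if $\Delta=0$.*

The range of $\eta$ includes $T_2^*$ and cannot be enlarged. Indeed, with zero exchange and only $\sigma_E$ present, $V=1$ gives $F\ge\frac59+\frac49e^{-\sigma_E^2t^2}$.

### 3.1 Two estimates on the evolution operator

The first estimate is the standard strong-coupling limit [17]. We include a short proof of the form needed here.

**Lemma 1.** *Let $D=\sum_Cd_CR_C$ be a Hermitian $3\times3$ matrix with spectral projectors $R_C$ and $|d_C-d_{C'}|\ge G$ for $C\neq C'$. For Hermitian $B$ put $\bar B=\sum_CR_CBR_C$. Then, for $t\ge0$,*

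$$
\|e^{-i(D+B)t}-e^{-iDt}e^{-i\bar Bt}\|\le 2\sqrt3\,\|B\|(1+t\|B\|)/G.
$$

*Proof.* Let $S=\sum_{C\ne C'}R_CBR_{C'}/(d_C-d_{C'})$. Its Hilbert–Schmidt norm is at most $\sqrt3\|B\|/G$, and

$$
(D+B)(1-S)-(1-S)(D+\bar B)=S\bar B-BS.
$$

Duhamel's formula bounds the norm of $e^{-i(D+B)t}(1-S)-(1-S)e^{-i(D+\bar B)t}$ by $2t\|B\|\|S\|$. Removing the two terms with $S$ costs at most $2\|S\|$. ∎

The second estimate controls long times.

**Lemma 2.** *(a) If a random Hamiltonian commutes with $\Pi$ and its qubit splitting has a probability density, then $\limsup_{t\to\infty}F\le1/2$.*

*(b) If $H=H_0+h|e_m\rangle\langle e_m|$, with $H_0$ fixed and $h$ Gaussian of positive variance, then $\limsup_{t\to\infty}F\le5/9$.*

*Proof.* Let $\lambda_k,\phi_k$ be the eigenvalues and eigenvectors, and let $p_k=\|\Pi\phi_k\|^2$. Then $p_k\le1$ and $\sum_kp_k=2$. The trace in Eq. (11) is $\sum_ke^{-i\lambda_kt}\langle\phi_k|V^\dagger|\phi_k\rangle$, and its $k$th term has modulus at most $p_k$.

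In the averaged square, the $(k,l)$ cross term is a finite combination of averages $[fe^{-i(\lambda_k-\lambda_l)t}]$. The functions $f$ are bounded and independent of $V$, and the coefficients are products of entries of $V$. If $\lambda_k-\lambda_l$ has a density, the Riemann–Lebesgue lemma makes this term vanish as $t\to\infty$, uniformly in $V$. When all cross terms vanish, what remains is at most $[\sum_kp_k^2]/4\le1/2$. This proves (a).

For (b), let $K$ be the smallest $H_0$-invariant subspace containing $e_m$. The eigenvalues on $K^\perp$ do not depend on $h$.

If $\dim K=1$, then $e_m$ is an eigenvector with $p=2/3$, and its cross terms with the other two levels vanish. The limit superior is therefore at most $\big((2/3)^2+(4/3)^2\big)/4=5/9$.

If $\dim K\ge2$, the restriction of $H$ to $K$ is tridiagonal in the Lanczos basis generated by $e_m$, with nonzero off-diagonal entries. Its eigenvalues are thus simple and analytic in $h$. By interlacing, only the highest diverges as $h\to+\infty$, and only the lowest diverges as $h\to-\infty$. Every pair of the three levels contains one of these two branches. Every level difference is consequently a nonconstant analytic function of $h$ and has a density, which gives the bound $1/2$. ∎

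### 3.2 Coherence time at an arbitrary working point

Multiplying all energies by a common factor multiplies $\Gamma$ and $1/T_\eta$ by that factor. We may therefore take $\Gamma=1$. Theorem 1 follows from the next statement.

**Proposition 1.** *Every sequence of parameter sets with $\Gamma=1$ has a subsequence along which $F$ converges, uniformly on bounded time intervals, to a continuous function $F_\infty$ with $F_\infty(0)=1$ and $\limsup_{t\to\infty}F_\infty\le5/9$.*

Indeed, a sequence with $T_\eta\to0$ would contradict uniform convergence near $t=0$. A sequence with $T_\eta\to\infty$ would contradict the existence of a fixed time at which $F_\infty<1-\eta$.

*Proof of Proposition 1.* Pass to a subsequence along which $\sigma_j,\sigma_E,\sigma_D,r_1,r_2,\alpha,\Delta$ converge in $[0,\infty]$ and $u,v,|a\rangle,|b\rangle$ converge. Note that $\sigma_j\le1$. Realize the $\xi_i$ through their quantile functions, so that they converge pointwise. By dominated convergence, it suffices to control the propagator for each realization of the noise.

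**Case 1: $\sigma_E$ stays bounded.** The noise $N=H-L$ converges. Group the levels $Q,a,b$ into clusters, joining adjacent levels when their spacing ($\alpha$ or $\Delta$) has a finite limit. Let $D$ assign to each cluster the energy of its highest level. Then $L-D$ converges, and distinct clusters separate without bound.

By Lemma 1, $e^{-iHt}-e^{-iDt}e^{-iH_\infty t}\to0$ uniformly on bounded intervals, where

$$
H_\infty=\lim\Big(L-D+\sum_CR_CNR_C\Big).
$$

With a single cluster this is immediate. The deterministic factor $e^{-iDt}$ commutes with $\Pi$ and is absorbed in $V$. Hence $F_\infty$ is the fidelity of $H_\infty$. There are two possibilities.

*(1a) Either $\sigma_E\to0$ or $\alpha\to\infty$.* Then $H_\infty$ commutes with $\Pi$. If $\Delta$ is bounded, its qubit splitting is

$$
\sqrt{(x+n_x)^2+(y+n_y)^2}.
$$

If $\Delta\to\infty$, the signed splitting is $un_x+vn_y$ plus a constant.

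If $\lim\sigma_j>0$, the vector (10) has a planar density, so both expressions have densities.

If $\sigma_j\to0$, then $\min\{\sigma_E,\Lambda\}\to1$, so $\lim\sigma_E\geq1$ and the first expression has a density. When $\Delta\to\infty$, the last two terms of $\Lambda$ vanish and $\lim(\sigma_D+|u|\sigma_E)\ge1$. Thus either $u\ne0$, or $|v|=1$ and $\sigma_D>0$, in the limit. The second expression is then a nondegenerate Gaussian.

Lemma 2(a) applies in each situation.

*(1b) $\lim\sigma_E>0$ and $\alpha$ is bounded.* If $\Delta$ is bounded, there is one cluster and $H_\infty$ depends on $\delta$ only through $\delta|e_3\rangle\langle e_3|$.

If $\Delta\to\infty$, the clusters are $\{Q,a\}$ and $\{b\}$. Let $j_{\max}\geq J/3$ be the largest nominal coupling. Eq. (4) gives $\alpha J\ge\alpha\beta\ge J(J-j_{\max})/4$, so the other two couplings stay bounded. Consequently $|b\rangle$ tends, up to a phase, to one of the $|s_{kl}\rangle$. Let $m$ be the remaining index. The block-diagonal part of $|e_3\rangle\langle e_3|$ is

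$$
|e_3\rangle\langle e_3|\quad\text{if }m=3,\qquad \tfrac12\big(1-|e_m\rangle\langle e_m|\big)\quad\text{if }m\ne3.
$$

In all these situations, conditioning on $\xi_1,\xi_2,\gamma$ leaves a Hamiltonian of the form in Lemma 2(b), up to a multiple of the identity. The maximum over $V$ of an average is at most the average of the conditional maxima. The reverse Fatou lemma then gives $\limsup F_\infty\le5/9$.

**Case 2: $\sigma_E\to\infty$.** Now $\Gamma=\sigma_j+\Lambda$ eventually, and $\Lambda\le1$ gives

$$
\sigma_D\le1,\qquad |u|\le1/\sigma_E\to0,\qquad \sigma_E/\Delta\le\sigma_E^{-1/2}\to0.
$$

Eq. (5) applies, and $\alpha\beta\asymp J^2$. For fixed $g$, take $D=L+\delta|e_3\rangle\langle e_3|$ in Lemma 1. Its level spacings diverge, its eigenvectors approach $|Q\rangle,|a\rangle,|b\rangle$, and $H-D$ converges. The limiting evolution is therefore pure dephasing, as in Eq. (12).

In Eqs. (6) and (7), the remainder and the two corrections involving $u$ contribute terms of orders

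$$
\sigma_E^4/\Delta^3,\qquad u^2\sigma_E^2/\Delta,\qquad |u|\sigma_E^3/\Delta^2.
$$

All three tend to zero. Along a further subsequence,

$$
Y=A_1g+A_2g^2+A_3g^3\pm\Big(\frac{2\gamma}{\sqrt3}+\frac{\sqrt3}2\sigma_j(\xi_2-\xi_1)\Big), \tag{14}
$$

with

$$
A_1=\lim\frac{2\sqrt2}3u\sigma_E,\qquad A_2=\lim\frac{j_{01}j_{02}\sigma_E^2}{\Delta\alpha\beta},\qquad A_3=-\lim\frac{4\sqrt2J\sigma_E^3}{27\Delta\alpha\beta}. \tag{15}
$$

These limits are finite because $\Lambda\le1$.

It remains to see that $Y$ is not constant. Suppose that $\sigma_j,\sigma_D\to0$ and $A_1=A_2=0$. Then $\sigma_E^3/\Delta^2\to1$, and

$$
j_{01}j_{02}/J^2=o(\Delta/\sigma_E^2)=o(\sigma_E/\Delta)\to0.
$$

Since $2\alpha\beta-\Delta^2=(J^2-3\Delta^2)/2$ and $x/J\to0$, Eq. (4) gives $\Delta/J\to1/\sqrt3$. Hence $A_3\ne0$.

Thus at least one of the independent summands in Eq. (14) has a density. It follows that $W(t)\to0$ and $F_\infty(t)\to1/2$. ∎

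### 3.3 Optimal working point

Charge noise grows in proportion to the exchange [4,6,18]. We therefore set $\sigma_j=\varepsilon j_0$, with $0<\varepsilon\le1$ and $\sigma_E>0$. Let $T_\eta^{\rm opt}$ be the supremum of $T_\eta$ over all working points.

**Theorem 2.** *Let $0<\eta<4/9$.*

*(i) If $j'$ is fixed by the geometry, then*

$$
\sup_{j_{01},j_{02}}T_\eta\asymp\frac1{\min\{\sigma_E,\ \sigma_D+\varepsilon j'+\sigma_E^3/j'^2\}}. \tag{16}
$$

*(ii) If $j'$ can also be chosen, then*

$$
T_\eta^{\rm opt}\asymp\frac1{\sigma_D+\varepsilon^{2/3}\sigma_E}. \tag{17}
$$

*(iii) Let $\varepsilon\to0$ with $\sigma_D=O(\varepsilon^{2/3}\sigma_E)$. A family of working points is optimal within a bounded factor if and only if*

$$
j_0\asymp\varepsilon^{-1/3}\sigma_E,\qquad |j'-j_0|=O(\varepsilon^{2/3}j_0),\qquad \min\{j_{01},j_{02}\}=O(\varepsilon^{1/3}j_0). \tag{18}
$$

*Proof.* The choice $j_{01}=j_{02}=0$ gives $\Gamma\le\sigma_E$. The point (8) gives $\Gamma\le\sigma_D+\varepsilon j'+\sigma_E^3/(3j'^2)$.

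Conversely, if $\Lambda\ge\sigma_E/4$, then $\Gamma\ge\sigma_E/4$. Otherwise $|u|<1/4$, and Eq. (5) gives $|x|\le0.18J$. From $j_0=(J-x)/3$ and $j'=(J+2x)/3$ we get $j_0\ge j'/2$ and $\Delta\le4j'$. Hence

$$
\Gamma\ge\sigma_D+\varepsilon j'/2+\sigma_E^3/(16j'^2).
$$

This proves (i). Minimizing over $j'$ proves (ii).

For (iii), optimality within a bounded factor means $\Gamma=O(\varepsilon^{2/3}\sigma_E)$. The minimum in Eq. (13) is then $\Lambda$. The terms $|u|\sigma_E$, $\sigma_j$ and $\sigma_E^3/\Delta^2$ force, respectively,

$$
|u|=O(\varepsilon^{2/3}),\qquad j_0=O(\varepsilon^{-1/3}\sigma_E),\qquad 1/\Delta=O(\varepsilon^{1/3}/\sigma_E).
$$

Since $\Delta\le J\asymp j_0$, all three energies are of order $\varepsilon^{-1/3}\sigma_E$. The quadratic term of $\Lambda$ now forces $j_{01}j_{02}/J^2=O(\varepsilon^{1/3})$, which gives Eq. (18). Conversely, Eq. (18) implies $\Delta\asymp j_0$, and substitution in Eq. (13) gives $\Gamma=O(\varepsilon^{2/3}\sigma_E)$. ∎

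The prefactor can be found exactly when the tolerated error is small. Define

$$
\mu=\frac32\Big(1-\frac1\pi\Big),\qquad \kappa=\frac2{\sqrt3}\mu^{1/3}=1.163\ldots
$$

**Theorem 3.** *Let $\sigma_D=0$ and $0<\eta<4/9$. Then*

$$
\frac{2\sqrt\eta}\kappa\le\liminf_{\varepsilon\to0}\varepsilon^{2/3}\sigma_ET_\eta^{\rm opt}\le\limsup_{\varepsilon\to0}\varepsilon^{2/3}\sigma_ET_\eta^{\rm opt}\le\frac{2\sqrt\eta}\kappa\big(1+O(\eta)\big), \tag{19}
$$

*where the last estimate refers to $\eta\to0$. The lower bound holds at the working point*

$$
j_{01}=0,\qquad j_{02}=2j_0,\qquad j'=j_0+\frac{4\sigma_E^2}{3j_0},\qquad j_0=\frac{2\sqrt2}{3\mu^{1/6}}\,\varepsilon^{-1/3}\sigma_E. \tag{20}
$$

*In particular, $T_2^*\ge0.96\,\varepsilon^{-2/3}/\sigma_E$ there for all sufficiently small $\varepsilon$.*

*Proof.* Use units with $\varepsilon^{2/3}\sigma_E=1$, and take a sequence of working points realizing the limit superior. By Theorem 2 it obeys Eq. (18). Since $\Gamma\asymp1$ and $\sigma_E\to\infty$, Case 2 above applies after a convergent rescaling.

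Assume by symmetry that $j_{01}\le j_{02}$, so that $r_2\to\infty$. Put $X=\lim\varepsilon j_0\in(0,\infty)$. Eq. (15) gives $A_3=-8\sqrt2/(27\sqrt3X^2)$. Expanding Eq. (14) in Hermite polynomials, the variance of $Y$ is

$$
\Sigma^2=\tfrac34X^2(1+\mathrm{Var}\,\xi_1)+(A_1+3A_3)^2+2A_2^2+6A_3^2.
$$

The variance of a standard normal variable conditioned to exceed $-r$ increases with $r$ [19]. Thus $\mathrm{Var}\,\xi_1\ge1-2/\pi$, and

$$
\Sigma^2\ge\mu X^2+\frac{256}{729X^4}\ge\kappa^2.
$$

Equality holds for $r_1=0$, $A_2=0$, $A_1=-3A_3$ and $X^6=512/(729\mu)$. The family (20) has exactly these limits. For it, $|W|\ge1-\kappa^2t^2/2$, so $F_\infty>1-\eta$ for $t<2\sqrt\eta/\kappa$. This gives the lower bound.

For the upper bound, the fourth central moment of $Y$ is at most a universal multiple of $\Sigma^4$. This holds for cubic polynomials in $g$ by equivalence of norms in finite dimension, and for truncated normals by compactness in $r\in[0,\infty]$. It passes to independent sums. With $Y'$ an independent copy of $Y$, there is therefore a universal $M>0$ such that

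$$
|W(t)|^2=[\cos t(Y-Y')]\le1-\Sigma^2t^2+M\Sigma^4t^4.
$$

For small $\eta$, the right side is below $(1-2\eta)^2$ at $\Sigma^2t^2=4\eta(1+5M\eta)$. At this time $F_\infty<1-\eta$, and $\Sigma\ge\kappa$ completes the proof. ∎

### 3.4 Return probability at the second-order sweet spot

At the point (8), $|0\rangle$ is an equal superposition of $|a\rangle$ and $|b\rangle$. The return probability studied in Ref. [4] therefore oscillates with full visibility.

Take $\sigma_j=\sigma_D=0$, and let $\sigma_E/j_0\to0$ at fixed

$$
s=\frac{8\sqrt2\,\sigma_E^3t}{9\sqrt3\,j_0^2}>0.
$$

Case 2 above gives

$$
[P_{|0\rangle}(t)]=\tfrac12+\tfrac12W\cos(\sqrt3j_0t)+o(1),
$$

with

$$
W=[e^{isg^3/3}]=\sqrt{2\pi}\,s^{-1/3}e^{1/(12s^2)}\,\mathrm{Ai}\Big(\frac1{4s^{4/3}}\Big). \tag{21}
$$

The last equality follows by substituting $g=h-i/(2s)$. This turns the exponent $-g^2/2+isg^3/3$ into $ish^3/3+ih/(4s)+1/(12s^2)$, which is that of the Airy integral.

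The limiting envelope decays as $t^{-1/3}$ at large $s$. It is thus neither the stretched exponential used in the fits of Refs. [4,6] nor the $t^{-1/2}$ law of a first-order sweet spot [15,16].

The constants in Theorem 1 come from a compactness argument and are not explicit. The following bound has no such constant and involves no limit.

**Theorem 4.** *Let $\sigma_D=0$, $\sigma_j=\varepsilon j_0$ and $0<\varepsilon\le10^{-3}$. At the point (8) with $j_0=\varepsilon^{-1/3}\sigma_E$,*

$$
T_2^*\ge0.32\,\varepsilon^{-2/3}/\sigma_E. \tag{22}
$$

*Proof.* Use units with $j_0=1$, and put $z=\delta/3$ and $\zeta=\varepsilon(|\xi_1|+|\xi_2|)$. Then $[z^2]=2\varepsilon^{2/3}/9$. Also $[\zeta^2]\le4\varepsilon^2$, because $[\xi_i^2]\le1$.

We work on the event $|z|\le1/6$, $\zeta\le0.01$. Its complement has probability at most $\operatorname{erfc}(2.5)+3\times10^{-6}<0.0005$.

*Frequency.* Without charge noise, subtracting the mean energy from Eq. (2) leaves

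$$
H_1=\begin{pmatrix}\frac12-z&\frac12&0\\ \frac12&-\frac12-z&1\\0&1&2z\end{pmatrix},\qquad \det(\nu-H_1)=\nu^3-\big(\tfrac32+3z^2\big)\nu+\tfrac12-2z^3.
$$

Write the largest root as $1+2\rho$. Here $\rho\ge0$, because $\langle Q|H_1|Q\rangle=1$. The characteristic equation becomes

$$
3\rho+12\rho^2+8\rho^3=3z^2+6z^2\rho+2z^3,
$$

which gives $\rho\le20z^2/17$. The other roots are $-\frac12-\rho\pm\frac\omega2$, where $\omega^2=3+12q$ and

$$
q=z^2-\rho-\rho^2=-\tfrac23z^3+\rho(3\rho-2z^2)+\tfrac83\rho^3.
$$

The last two terms have total modulus at most $1.93z^4$, so $|q|\le|z|^3$. Consequently $\omega>1.71$ and $|\omega-\sqrt3|\le3.5|z|^3$.

Charge noise adds two rank-one terms. Each moves all ordered eigenvalues in the same direction, by at most $\varepsilon|\xi_i|$. The actual splitting $\tilde\omega$ therefore satisfies $|\tilde\omega-\sqrt3|\le3.5|z|^3+\zeta$. The root mean square of this bound is at most

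$$
\big(3.5\sqrt{15}\,(\sqrt2/3)^3+2\big)\varepsilon<3.43\,\varepsilon.
$$

*Eigenvectors.* The noiseless qubit energies are $\nu_{a,b}=(-1\pm\sqrt3)/2$. For the full matrix $\tilde H$, including charge noise,

$$
\|(\tilde H-\nu_k)|k\rangle\|\le\sqrt2|z|+\zeta,\qquad k=a,b.
$$

By the estimates above, its top eigenvalue is at least $0.99$, its middle one at least $0.31$, and its bottom one at most $-1.34$. Thus $\nu_a$ is at distance at least $0.62$ from the top and bottom eigenvalues, and $\nu_b$ is at distance at least $1.67$ from the upper two.

Let $f_a,f_b$ be the squared overlaps of $|a\rangle,|b\rangle$ with the corresponding eigenvectors of $\tilde H$. The spectral decomposition gives

$$
\ell:=2-f_a-f_b\le(0.62^{-2}+1.67^{-2})(\sqrt2|z|+\zeta)^2\le3(\sqrt2|z|+\zeta)^2.
$$

The average of the right side is at most $3(\frac23\varepsilon^{1/3}+2\varepsilon)^2<0.0142$.

*Fidelity.* Choose $V$ to be the noiseless evolution, and put $\varphi=(\tilde\omega-\sqrt3)t$. Separating the two dominant eigenvector contributions from the rest,

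$$
\tfrac12\big|\mathrm{Tr}(V^\dagger\Pi e^{-i\tilde Ht}\Pi)\big|\ge\Big(1-\frac\ell2\Big)\cos\frac\varphi2-\frac\ell2\ge1-\ell-\frac{\varphi^2}8.
$$

We average this inequality on the chosen event and apply the Cauchy–Schwarz inequality. For $\varepsilon t\le0.32$,

$$
\sqrt{F(t)}\ge1-0.0005-0.0142-\frac{(3.43\times0.32)^2}8>0.834>\sqrt{\frac{1+1/e}2}.
$$

Restoring the units gives Eq. (22). ∎

### 3.5 Comparing coherence times in semiconducting DEOQ

At a fixed working point with $\Delta,j_{01},j_{02}>0$ and $u\ne0$, weak noise falls under Case 1a. Eqs. (10) and (12) then reproduce the usual first-order Gaussian decay, with

$$
(T_2^*)^{-2}\simeq\tfrac49u^2\sigma_E^2+\tfrac43v^2\sigma_D^2+\tfrac14(u^2+3v^2)\sigma_j^2.
$$

Refs. [4,6] use the ratio $j_{01}:j_{02}:j'=1:3:1$, for which $u=-1/2$. With $\sigma_D=0$ this becomes

$$
(T_2^*)^{-2}\simeq\frac{\sigma_E^2}9+\frac{5\sigma_j^2}8. \tag{23}
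$$

This agrees with their finding that charge noise is the more damaging of the two at equal strength. By Eq. (13), however, no choice of exchange scale at that ratio gives more than a constant times $1/\sigma_E$.

The table collects the consequences of Theorem 1 for $\sigma_D=0$ and $\varepsilon\to0$. In each row the coupling ratios are fixed, $\Delta,j_0>0$, and the scale is optimized.

| Coupling ratios | Leading magnetic shift | Order of best $\sigma_ET_2^*$ |
|---|---|---|
| $j_{01}+j_{02}\ne2j'$, including Refs. [4,6] | linear | $1$ |
| $j_{01}+j_{02}=2j'$, $j_{01}j_{02}>0$ | quadratic | $\varepsilon^{-1/2}$ |
| $0:2:1$ or $2:0:1$ | cubic | $\varepsilon^{-2/3}$ (optimal) |

As an example, take the values $\sigma_E=100$ neV and $j_0=1\ \mu$eV used for GaAs in Ref. [4], with $\sigma_j=1$ neV and $\sigma_D=0$. The weak-noise formula (23) gives about $20$ ns at the ratio $1:3:1$. At the ratio $0:2:1$, with the same $j_0$ and the same noise, Theorem 4 guarantees at least $210$ ns. For natural Si, with $\sigma_E=3$ neV and the same $\varepsilon=10^{-3}$, it guarantees $7\ \mu$s at $j_0=30$ neV.

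Theorem 2 also identifies when no large gain is available. If $j'\gtrsim\sigma_E/\varepsilon$, or if $\sigma_D$ is comparable to $\sigma_E$, every working point has $T_2^*=O(1/\sigma_E)$. The second condition covers three independent Overhauser fields of equal variance. It extends the conclusion of Ref. [8] to all couplings, including degenerate ones. The gain found here therefore requires the inter-dot field to dominate, as in the model of Ref. [4]. The four-spin encodings [13,14] suppress all gradient components, although only to first order.

## 4 Conclusions

The coherence time of the always-on DEOQ has been determined up to universal constants at every working point, with leakage included. The leakage level turns out to be useful: at $j_{01}:j_{02}:j'=0:2:1$ it cancels the quadratic response to the inter-dot field. The optimal dephasing rate is of order $\sigma_D+\varepsilon^{2/3}\sigma_E$. When the intra-dot term is negligible and $\varepsilon$ is small, this rate is reached only near that ratio or its mirror image. At small tolerated error the prefactor is known exactly.

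These results concern longitudinal quasistatic fields, constant controls, a common noise strength on the two inter-dot couplings, and a noiseless $j'$. Transverse hyperfine terms and noise that varies during a single run are outside the model.
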